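\documentclass[british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[authoryear]{natbib}
\usepackage{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\setX}{\mathcal{X}}
\newcommand{\setY}{\mathcal{Y}}
\newcommand{\setZ}{\mathcal{Z}}
\newcommand{\kX}{k_{\mathcal{X}}}
\newcommand{\kY}{k_{\mathcal{Y}}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{Minimax Rates for Robust Regression via Maximum Mean Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a regression model is fitted by minimizing the Maximum Mean Discrepancy, a fraction $\epsilon$ of arbitrary outliers adds only $O(\epsilon)$ to the error. For random designs, the existing guarantee, due to Alquier and Gerber, relies on conditional mean embedding operators. These have been constructed only for bounded covariates, and the guarantee leaves the role of the dimension open. We replace this hypothesis by a finite-dimensionality condition, which the usual regression models satisfy for every design distribution and without any bound on the regression coefficients, and we determine the minimax rate under it. In dimension $V$, the excess risk of the Alquier--Gerber estimator is of order $\epsilon+\sqrt{V/n}$, and it is no smaller in well-specified logistic regression. A modified estimator, with no tuning parameter, has error of order $\epsilon+n^{-1/2}+(V/n)\log(en/V)$ in well-specified models, so that the dimension has no effect until it approaches $\sqrt n$. A penalized version adapts to any degree of misspecification. In the worst case over models of dimension $V$, no estimator with values in the model improves on its bound by more than a constant factor.
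\end{abstract}

\section{Introduction}

A robust regression method should tolerate corrupted responses, corrupted covariates and a model that is only approximately correct. Minimum distance estimation with the Maximum Mean Discrepancy (MMD) is a natural candidate, because a single observation can move an empirical kernel embedding only by $O(1/n)$. For i.i.d.\ data and a fully specified model, \citet{briol} and \citet{cherief} showed that the resulting error is of order $n^{-1/2}$, with a constant that does not depend on the model, and the latter authors showed that a fraction $\epsilon$ of outliers adds $O(\epsilon)$.

In regression the law of the covariates is not part of the model. \citet{AG}, henceforth AG, replace it by the empirical law, which leads to an estimator $\hat\theta_n$. Write $D(\theta)$ for the MMD between the true law of $(X,Y)$ and the law obtained by drawing $Y$ given $X$ from the model with parameter $\theta$. The main random design result of AG (their Lemma 4, from which their Theorem 3 follows\footnote{We use the numbering of arXiv:2006.00840.}) is
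\begin{equation}\label{eq:AG}
\E\{D(\hat\theta_n)\}\le \inf_\theta D(\theta)+8\epsilon+(\mathfrak C+3)/\sqrt n .
\end{equation}
It assumes that each conditional law in the model has a conditional mean embedding operator, of norm at most $\mathfrak C$. AG verify this for bounded covariates and bounded regression coefficients. They leave three questions open: how the rate depends on the dimension, what happens when the covariates are unbounded, and whether their second estimator $\tilde\theta_n$, the minimizer of an average kernel score, has non-asymptotic guarantees.

Later work has addressed neighbouring problems. \citet{kang} give algorithms for sparse versions of both estimators. \citet{chai} prove oracle inequalities for kernel score minimizers over neural networks, for bounded and uncontaminated data. Outside the MMD literature, $\rho$-estimators \citep{BB,BC} are robust in Hellinger distance under an arbitrary design. In a well-specified model of dimension $V$, their guarantees yield a bound of order $\{\epsilon+V\log(n)/n\}^{1/2}$ on $D$. To our knowledge, the optimal rate for $D$ was not known.

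In this paper we answer the three questions and find this rate. Our only assumption on the model is that the loss minimized by $\hat\theta_n$ has polynomial covering numbers, with exponent $V$. For all the models considered by AG, on the whole of $\R^d$, $V$ is proportional to $d$. We show that $\hat\theta_n$ has excess risk $O(\epsilon+\sqrt{V/n})$ and that this is sharp, but also that $\hat\theta_n$ is not optimal. The minimax excess risk, over estimators with values in the model, is of order
\begin{equation}\label{eq:rate}
\epsilon+\frac1{\sqrt n}+\sqrt{\frac{uV\log(4e/u)}{n}}+\frac{V\log(en/V)}{n},
\end{equation}
where $u\in[0,4]$ measures the misspecification of the conditional law. One estimator attains \eqref{eq:rate} for all $\epsilon$ and $u$. When $u=0$ it is enough to minimize the sum of the two criteria of AG. The last term cannot be removed: in well-specified logistic regression every estimator has worst-case error at least of order $\min(1,d/n)$. Hence no dimension-free version of \eqref{eq:AG} holds for all models.

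Several ingredients come from earlier work. Controlling a strong and a weak distance at once, so that the remainder is a product of two errors, is the principle behind the plug-in property of \citet{BR} and the kernel debiasing method of \citet{cho}. Uniform bounds for the MMD over a class of maps appear in \citet{dziugaite} and \citet{ni}. We obtain localized bounds by chaining a Rademacher chaos, a technique used for kernel learning by \citet{ying}, together with the offset argument of \citet{liang}. The example that produces the logarithms in our lower bound is a block version of the one used for proper classifiers by \citet{HLZ}.

Throughout, $\setX$ and $\setY$ are standard Borel spaces and $\setZ=\setX\times\setY$. As is customary, all estimators and suprema are assumed to be measurable. The letters $c$ and $C$ denote positive numerical constants that may change from line to line.

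\section{The dimension of a regression model: Background and new results}

\subsection{Notation and convention}

Let $k$ be a positive definite kernel on $\setZ$, with reproducing kernel Hilbert space $(\mathcal H,\langle\cdot,\cdot\rangle)$ and feature map $\Phi(z)=k(z,\cdot)$. The following condition is in force everywhere.

\begin{assumption}\label{asm:k}
The kernel $k$ is measurable, $|k|\le1$, and $\mathcal H$ is separable.
\end{assumption}

The MMD between two laws on $\setZ$ is $\mathbb D_k(P,Q)=\|\int\Phi\,\dd P-\int\Phi\,\dd Q\|$. A regression model is a family of Markov kernels $x\mapsto P_{g(\theta,x)}$ from $\setX$ to $\setY$, indexed by $\theta\in\Theta$. For $z=(x,y)$ we put
\[
\psi_\theta(x)=\int\Phi(x,y')P_{g(\theta,x)}(\dd y'),\qquad
\xi_\theta(z)=\psi_\theta(x)-\Phi(z),\qquad
h_\theta(z,z')=\langle\xi_\theta(z),\xi_\theta(z')\rangle .
\]
Thus $\xi_\theta(z)$ is the residual of $z$ in feature space, and $\|\xi_\theta(z)\|\le2$. Mat\'ern kernels are normalized to equal one on the diagonal, and include the exponential and Gaussian kernels.

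\subsection{A finite-dimensionality condition}

For a class of functions $\mathcal F$ and a probability measure $Q$, let $N(\delta,\mathcal F,Q)$ be the least number of closed balls of radius $\delta$ in $L_2(Q)$, centred in $\mathcal F$, that cover $\mathcal F$. We say that $\mathcal F$ has dimension at most $V$ if
\[
\log N(\delta,\mathcal F,Q)\le V\log(e/\delta)\quad\text{for all $Q$ and all $\delta\in(0,1]$.}
\]

\begin{assumption}\label{asm:V}
The class $\{h_\theta,\ \theta\in\Theta\}$ of functions on $\setZ^2$ has dimension at most $V$, with $V\ge1$.
\end{assumption}

This condition does not involve the law of the data. It is placed on the inner products $h_\theta$ because the embeddings $\psi_\theta$ themselves may have infinite covering numbers. This already happens in the Gaussian location model, where distant means give nearly orthogonal embeddings.

\begin{proposition}\label{prop:examples}
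Let $\setX=\R^d$ and $k=\kX\otimes\kY$, where $|\kX|\le 1$ and $\kY$ is the restriction of a Mat\'ern kernel. Then Assumption \ref{asm:V} holds in the following cases, with all regression coefficients ranging over $\R^d$.
\begin{enumerate}
\item With $V=Cd$, for the Gaussian linear model $\mathcal N(\beta^\top x,\sigma^2)$, the logistic model $\mathcal Ber\{1/(1+e^{-\beta^\top x})\}$ and the Heckman model. The latter is the law of $(BY_1^*,B)$, where $B=\ind\{Y_2^*>0\}$ and $(Y_1^*,Y_2^*)$ is Gaussian with mean $(\beta^\top x,\gamma^\top x)$, variances $\sigma^2$ and $1$, and correlation $\rho$. The parameters $\sigma$ and $\rho$ are unrestricted.
\item With $V=CMd\log(eM)$, for mixtures of $M$ Gaussian linear models.
\item With $V=C'd$, for the Poisson model with mean $e^{\beta^\top x}$ and for the Gamma model with mean $e^{\beta^\top x}$ and shape $\nu\in[\nu_0,\nu_1]\subset(0,\infty)$. Here $C'$ depends only on $\kY$, $\nu_0$ and $\nu_1$.
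\end{enumerate}
\end{proposition}

\subsection{Comparison with conditional mean embeddings}

For a product kernel, write $m_\theta(x)=\int\kY(y,\cdot)P_{g(\theta,x)}(\dd y)$. The hypothesis behind \eqref{eq:AG} is that there are linear operators $\mathcal C_\theta$ between the Hilbert spaces of $\kX$ and $\kY$ such that
\begin{equation}\label{eq:CME}
\mathcal C_\theta\,\kX(x,\cdot)=m_\theta(x)\quad\text{for all $x$ and $\theta$},\qquad \mathfrak C=\sup_\theta\|\mathcal C_\theta\|<\infty .
\end{equation}

\begin{remark}
Condition \eqref{eq:CME} cannot be extended to $\setX=\R^d$. Suppose that $\kX$ and $\kY$ are Mat\'ern kernels. If $\mathcal C_\theta$ exists, then $x\mapsto\langle m_\theta(0),m_\theta(x)\rangle$ is the function $\mathcal C_\theta^*m_\theta(0)$. It belongs to the Hilbert space of $\kX$ and so vanishes at infinity. However, it equals $\|m_\theta(0)\|^2>0$ on the subspace orthogonal to the regression vectors. Hence, in the linear, logistic, Poisson and Gamma models with $d\ge2$, the operator $\mathcal C_\theta$ exists for no $\theta$.
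\end{remark}

\section{MMD-based estimators}

\subsection{Set-up}

The clean observations $Z_i^0=(X_i^0,Y_i^0)$, $i=1,\dots,n$, are i.i.d.\ from an arbitrary law $P^0=P^0_XP^0_{Y|\cdot}$. We observe $Z_1,\dots,Z_n$, where $Z_i\ne Z_i^0$ for at most $\epsilon n$ indices. These indices and the corrupted values may depend on the whole clean sample.

Let $P_\theta=P_X^0P_{g(\theta,\cdot)}$ and $\psi^0(x)=\int\Phi(x,y)P^0_{Y|x}(\dd y)$. With $X\sim P_X^0$, define
\[
D(\theta)=\mathbb D_k(P_\theta,P^0)=\big\|\E\{\psi_\theta(X)-\psi^0(X)\}\big\|,\qquad
R(\theta)=\E\big\{\|\psi_\theta(X)-\psi^0(X)\|^2\big\},
\]
so that $D(\theta)^2\le R(\theta)\le4$. If $k=\kX\otimes\kY$ and $\kX(x,x)=1$, then $R(\theta)$ is the mean of $\mathbb D_{\kY}^2(P_{g(\theta,X)},P^0_{Y|X})$. The model is well-specified if $P^0=P_{\theta_0}$ for some $\theta_0$, and then $D(\theta_0)=R(\theta_0)=0$.

Whenever Assumption \ref{asm:V} is used we take $V\le n$, as nothing is learnt otherwise, and we set
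\[
s_n=\frac Vn\log\frac{en}V,\qquad
\phi(u)=\Big(\frac{Vu}{n}\log\frac{4e}u\Big)^{1/2}\quad(0<u\le4),
\]
with $\phi(0)=0$ and $\phi(u)=\phi(4)$ for $u>4$.

\subsection{Definition of the estimators}

Consider the two criteria
\[
\hat D(\theta)=\Big\|\frac1n\sum_{i=1}^n\xi_\theta(Z_i)\Big\|,\qquad
\hat L(\theta)=\frac1n\sum_{i=1}^n\|\xi_\theta(Z_i)\|^2 .
\]
The estimator $\hat\theta_n$ of AG minimizes $\hat D$. Their estimator $\tilde\theta_n$ minimizes $\hat L$, which for a product kernel with $\kX(x,x)=1$ is the average kernel score up to an additive constant. We introduce
\begin{align*}
\bar\theta_n&\in\argmin_{\theta\in\Theta}\big\{\hat D(\theta)+\hat L(\theta)\big\},\\
\check\theta_n&\in\argmin_{\theta\in\Theta}\Big[\hat D(\theta)+K\phi\big\{\hat L(\theta)-\inf_{\vartheta\in\Theta}\hat L(\vartheta)\big\}\Big],
\end{align*}
where $K$ is a numerical constant fixed in Theorem \ref{thm:main}. Since $\Theta$ need not be compact, a minimizer always means any point at which the criterion is within $n^{-2}$ of its infimum. None of the four estimators uses $\epsilon$, and only $\check\theta_n$ uses $V$.

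\subsection{Link between the estimators}

The price of not knowing $P_X^0$ is the sampling error of the average of $\psi_\theta-\psi^0$. We show that, uniformly in $\theta$, this error is at most of order $\phi\{R(\theta)\}+n^{-1/2}+s_n$. A small value of $\hat D$ does not force $R$ to be small, so $\hat\theta_n$ may pay the full price $\phi(4)=2\sqrt{V/n}$. The role of $\hat L$ is to keep $R$ small. In a well-specified model it brings $R$ down to the order of $s_n$, up to terms that are already present in the bound, and $\phi(s_n)=O(s_n)$.

\section{Theoretical analysis}

\subsection{Non-asymptotic bounds for the estimator $\hat\theta_n$}

Define
\[
\Gamma_n=\E\sup_{\theta\in\Theta}\Big\|\frac1n\sum_{i=1}^n\psi_\theta(X_i^0)-\E\{\psi_\theta(X_1^0)\}\Big\| .
\]

\begin{theorem}\label{thm:hat}
Let $B_n=8\epsilon+\Gamma_n+3n^{-1/2}+n^{-2}$. Then $\E\{D(\hat\theta_n)\}\le\inf_\theta D(\theta)+B_n$ and, for all $t>0$,
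\[
\P\Big\{D(\hat\theta_n)\le\inf_\theta D(\theta)+B_n+\sqrt{32t/n}\Big\}\ge1-e^{-t}.
\]
Moreover:
\begin{enumerate}
\item under Assumption \ref{asm:V}, $\Gamma_n\le C\sqrt{V/n}$;
\item under \eqref{eq:CME}, with $|\kX|\le 1$, $\Gamma_n\le\mathfrak C/\sqrt n$;
\item $\Gamma_n$ is unchanged if the model is enlarged by all the mixtures $\int P_{g(\theta,x)}\pi(\dd\theta)$, where $\pi$ does not depend on $x$.
\end{enumerate}
\end{theorem}

Part 2 recovers \eqref{eq:AG}, up to the optimization tolerance. Part 1 and Proposition \ref{prop:examples} give the rate $\epsilon+\sqrt{d/n}$ with no boundedness or moment condition on the covariates. By part 3, this rate also holds for mixtures of Gaussian linear models with any number of components.

\subsection{Non-asymptotic bounds for the estimators $\bar\theta_n$ and $\check\theta_n$}

The next theorem is our main upper bound.

\begin{theorem}\label{thm:main}
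There are numerical constants $K$ and $C$ such that the following holds under Assumption \ref{asm:V}. Let $t\ge0$ and $r_n(t)=\epsilon+\sqrt{(1+t)/n}+s_n$. With probability at least $1-2e^{-t}$,
\begin{align}
D(\check\theta_n)&\le\inf_{\theta\in\Theta}\big[D(\theta)+C\phi\{R(\theta)\}\big]+Cr_n(t),\label{eq:check}\\
D(\bar\theta_n)+R(\bar\theta_n)/4&\le\inf_{\theta\in\Theta}\big\{D(\theta)+2R(\theta)\big\}+Cr_n(t).\label{eq:bar}
\end{align}
Both inequalities also hold in expectation, with $r_n(0)$ in place of $r_n(t)$.
\end{theorem}

In a well-specified model the two infima vanish, and both estimators have risk at most $C(\epsilon+n^{-1/2}+s_n)$. If $V\log n\le\sqrt n$ this is $O(\epsilon+n^{-1/2})$, the rate available when $P_X^0$ is known. Under arbitrary misspecification, $\phi\le2\sqrt{V/n}$ shows that $\check\theta_n$ retains the rate of $\hat\theta_n$.

Bounds on the parameter follow at once.

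\begin{corollary}\label{cor:param}
Let $\Theta$ be a subset of a normed space and let Assumption \ref{asm:V} hold. Suppose that, for some $\theta_0\in\Theta$ and $\mu,\alpha,p>0$,
\[
D(\theta)-D(\theta_0)\ge\min(\mu\|\theta-\theta_0\|^p,\alpha),\quad\forall\theta\in\Theta .
\]
Let $B=C[\phi\{R(\theta_0)\}+r_n(t)]$. If $B<\alpha$, then $\|\check\theta_n-\theta_0\|\le(B/\mu)^{1/p}$ with probability at least $1-2e^{-t}$. The same holds for $\bar\theta_n$ with $B=2R(\theta_0)+Cr_n(t)$, and for $\hat\theta_n$ with $B=8\epsilon+C\sqrt{(V+t)/n}$. If $8\epsilon<\alpha$, then $\limsup_n\|\hat\theta_n-\theta_0\|\le(8\epsilon/\mu)^{1/p}$ almost surely.
\end{corollary}

Theorem 3 of AG concerns the case $p=1$, under \eqref{eq:CME} and for $\epsilon<\alpha/64$. We allow other exponents because $p=1$ is impossible when $D$ is differentiable at an interior minimizer, which is the typical situation in a smooth misspecified model.

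\subsection{Non-asymptotic bounds for the estimator $\tilde\theta_n$}

One step of the proof of Theorem \ref{thm:main} also settles the third question of AG. The result is of the usual least squares type. Unlike that of \citet{chai}, it allows contaminated and unbounded data.

\begin{proposition}\label{prop:tilde}
Under Assumption \ref{asm:V}, for all $b\in(0,1]$ and $t>0$, with probability at least $1-e^{-t}$,
\[
R(\tilde\theta_n)\le(1+b)\inf_{\theta\in\Theta}R(\theta)+C\epsilon+C(s_n+t/n)/b .
\]
\end{proposition}

\subsection{Lower bounds}

For a given model and kernel, and for $\epsilon\in[0,1]$ and $u\in[0,4]$, define the minimax excess risk
\[
\mathcal E_n(\epsilon,u)=\inf_T\ \sup\ \big[\E\{D(T)\}-D(\theta^*)\big].
\]
The infimum is over all possibly randomized estimators with values in $\Theta$. The supremum is over all pairs $(P^0,\theta^*)$ with $R(\theta^*)\le u$ and all ways of contaminating at most $\epsilon n$ observations. For a binary response we write $\kappa=\|\kY(1,\cdot)-\kY(0,\cdot)\|$.

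\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item Let $1\le V\le n$, and let $\mathcal E_n^V(\epsilon,u)$ be the supremum of $\mathcal E_n(\epsilon,u)$ over all models and kernels satisfying Assumptions \ref{asm:k} and \ref{asm:V}. Then
\[
c\{\epsilon+n^{-1/2}+\phi(u)+s_n\}\le\mathcal E^V_n(\epsilon,u)\le C\{\epsilon+n^{-1/2}+\phi(u)+s_n\}.
\]
\item For logistic regression with $\setX=\Theta=\R^d$ and any product of Mat\'ern kernels, writing $m=\min(d,n)$,
\[
\mathcal E_n(\epsilon,u)\ge c\kappa\big(\epsilon+n^{-1/2}+\sqrt{um/n}+m/n\big).
\]
\end{enumerate}
\end{theorem}

The lower bound in part 2 holds already for well-specified laws when $u=0$. For logistic regression, it matches Theorem \ref{thm:main} up to logarithmic factors for all $(n,d,\epsilon,u)$. It matches up to constants when $u$ is of order one, and when $u=0$ and $d\log n\le\sqrt n$.

Our last result shows that the gap between Theorems \ref{thm:hat} and \ref{thm:main} is real.

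\begin{proposition}\label{prop:subopt}
Consider the model and kernel of part 2 of Theorem \ref{thm:lower}, with $\epsilon=0$. There are $c'>0$ and $n_0$, depending only on the smoothness and bandwidth parameters of the kernels, with the following property. For $n\ge n_0$ and $129\le d\le n$ there is a well-specified $P^0$ under which, with probability at least $1/25$, every minimizer $\hat\theta_n$ of $\hat D$ satisfies $D(\hat\theta_n)\ge c'\sqrt{d/n}$.
\end{proposition}

For example, if $d\approx n^{2/5}$ then $\hat\theta_n$ can have error of order $n^{-3/10}$, whereas $\bar\theta_n$ has error $O(n^{-1/2})$ under every well-specified law.

\section{Conclusion}

The rate \eqref{eq:rate} is exact over the class of models of dimension $V$. We do not know whether its logarithms are needed for logistic regression in particular, nor whether $\check\theta_n$ can be made to adapt to $V$. Our upper bounds concern global minimizers of criteria that are generally non-convex, and we make no claim about their computation. Finally, the lower bounds apply to estimators that return a member of the model. Predictors that may leave the model are a different matter, studied under the name of outcome indistinguishability \citep{hu,farina}.

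\appendix

\section{Proof of Proposition \ref{prop:examples}}

\subsection{Preliminaries}

We use three standard facts.
\begin{itemize}
\item[(F1)] A class of $[0,1]$-valued functions whose subgraphs have Vapnik--Chervonenkis (VC) dimension at most $v\ge1$ has dimension at most $Cv$ \citep[Theorem 2.6.7]{vdVW}. This applies to the indicators of a class of sets of VC dimension at most $v$. It also applies, with $v=Cd$, to $\{x\mapsto f(\beta^\top x),\ \beta\in\R^d\}$ for a fixed monotone $f:\R\to[0,1]$ \citep[Lemmas 2.6.15 and 2.6.18]{vdVW}.
\item[(F2)] Suppose that membership of a point $w$ in the set indexed by $\theta\in\R^p$ is given by a fixed Boolean combination of $s$ polynomial inequalities of degree at most $\ell$ in $(\theta,w)$. Then these sets have VC dimension at most $2p\log_2(8e\ell s)$ \citep[Theorem 2.2]{GJ}.
\item[(F3)] If $\mathcal F$ has dimension at most $V$ and $\Pi$ is a Markov kernel, then $\{\Pi f,\ f\in\mathcal F\}$ has dimension at most $V$. Indeed, $\|\Pi f-\Pi f'\|_{L_2(Q)}\le\|f-f'\|_{L_2(Q\Pi)}$ by Jensen's inequality; see also \citet{NP}.
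\end{itemize}
Adding a fixed function, or multiplying by a fixed function bounded by one, does not increase the dimension. If three classes have dimension at most $V$, then any class contained in their sum has dimension at most $CV$.

In this appendix $c'$ and $C'$ may depend on $\kY$, $\nu_0$ and $\nu_1$. We have $\kY(y,y')=\omega(\|y-y'\|)$, where $\omega$ is continuous and decreases from $1$ to $0$. Moreover, $\omega(r)\le C'e^{-c'r}$ and $1-\omega(r)\le C'r^{2a}$ for some $a\in(0,1/2]$.

\subsection{Proof of the proposition}

\begin{proof}[Proof of parts 1 and 2]
For independent $Y\sim P_{g(\theta,x)}$ and $Y'\sim P_{g(\theta,x')}$,
\[
h_\theta(z,z')=\kX(x,x')\,\E\{\kY(Y,Y')-\kY(Y,y')-\kY(y,Y')+\kY(y,y')\}.
\]
Each model can be simulated as $Y=G_\theta(x,U)$, where the law of $U$ is fixed.
\begin{itemize}
\item For the linear model, $G_\theta=\beta^\top x+\sigma U$ with $U$ standard Gaussian.
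\item For the logistic model, $G_\theta=\ind\{\beta^\top x+U>0\}$ with $U$ standard logistic.
\item For the Heckman model, $G_\theta=(B(\beta^\top x+a_1U_1+a_2U_2),B)$ with $U$ standard Gaussian in $\R^2$ and $B=\ind\{\gamma^\top x+U_2>0\}$. We use $(a_1,a_2)=(\sigma\sqrt{1-\rho^2},\sigma\rho)$ as parameters.
\item For mixtures, $G_\theta=\beta_j^\top x+\sigma_jU_1$, where $j$ is selected by comparing a uniform variable $U_2$ with the partial sums of the weights.
\end{itemize}
Let $T$ be an independent variable with $\P(T>r)=\omega(r)$. Each of the three terms that depend on $\theta$ is the average, over $(U,U',T)$, of the indicator of an event of the form
\[
\|G_\theta(x,U)-G_\theta(x',U')\|^2<T^2\qquad\text{or}\qquad\|G_\theta(x,U)-y'\|^2<T^2 .
\]
These events are Boolean combinations of at most $CM^2$ polynomial inequalities of degree at most four, and there are at most $CMd$ parameters, with $M=1$ in part 1. The result follows from (F2), (F1) and (F3).
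\end{proof}

\begin{proof}[Proof of part 3]
Let $m(\eta,\nu)$ be the $\kY$-embedding of the law of the response when $\beta^\top x=\eta$; for the Poisson model $\nu$ is absent. Fix $\delta\in(0,1]$. We claim that the ranges of $\eta$ and of $\nu$ can each be cut into at most $L\le(e/\delta)^{C'}$ intervals, in such a way that $m$ varies by at most $\delta$ on each product of two intervals. Recall that the distance between two embeddings is at most the $L_1$ distance between the densities.

For the Poisson law with mean $\lambda=e^\eta$, the embedding is therefore $2$-Lipschitz in $\lambda$. In addition,
\[
\|m\|^2\le\max_y\P(Y=y)\sum_{j\in\mathbb Z}\omega(|j|)\le C'\lambda^{-1/2}.
\]
We take one interval $\lambda\ge C'\delta^{-4}$ and cut the remaining values of $\lambda$ into intervals of length $\delta/2$.

For the Gamma law, $Y=e^\eta W$ where $W$ has mean one and shape $\nu$. The Fisher information in $(\eta,\nu)$ does not depend on $\eta$ and is bounded for $\nu\in[\nu_0,\nu_1]$, so $m$ is $C'$-Lipschitz. Let $A>0$. Two laws with $\eta,\eta'\le-A$ have embeddings at distance at most
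\[
\E\big[\{2-2\omega(|Y-Y'|)\}^{1/2}\big]\le C'\E(|Y-Y'|^a)\le C'e^{-aA}.
\]
The density of $W$ is at most $C'\max(1,w^{\nu_0-1})$. Hence, for $\eta\ge A$ and an independent copy $W'$,
\[
\|m\|^2\le\omega(e^{A/2})+\P(|W-W'|\le e^{-A/2})\le C'e^{-c'A}.
\]
We take $A=C'\log(e/\delta)$ and use a regular grid on $[-A,A]\times[\nu_0,\nu_1]$. This proves the claim.

Let $j_\beta(x)\in\{1,\dots,L\}$ be the rank of the interval containing $\beta^\top x$. If $\nu$ and $\nu'$ lie in the same interval, then
\[
\|\psi_\theta(x)-\psi_{\theta'}(x)\|\le\delta+2|j_\beta(x)-j_{\beta'}(x)| .
\]
Given $Q$, let $Q'$ be the average of its two marginals on $\setX$. By (F1), the class $\{j_\beta/L\}$ can be covered in $L_2(Q')$ at radius $\delta/L$ by $(eL/\delta)^{Cd}$ balls. Since
\[
|h_\theta(z,z')-h_{\theta'}(z,z')|\le2\|\psi_\theta(x)-\psi_{\theta'}(x)\|+2\|\psi_\theta(x')-\psi_{\theta'}(x')\|,
\]
we obtain $N(12\delta,\{h_\theta\},Q)\le L(eL/\delta)^{Cd}$, and the result follows.
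\end{proof}

\section{Proof of Theorems \ref{thm:hat} and \ref{thm:main}}

\subsection{Preliminary results}

In this appendix $P=P^0$, $P_n$ is the empirical law of the \emph{clean} sample, and $\sigma_1,\dots,\sigma_n$ are independent random signs. Put $\Delta_\theta=\psi_\theta-\psi^0$ and $\zeta(z)=\psi^0(x)-\Phi(z)$. Then $\xi_\theta=\Delta_\theta+\zeta$, $\E(\zeta\mid X)=0$ and $P\|\zeta\|^2\le1$. Also, $D(\theta)=\|P\xi_\theta\|$ and $R(\theta)=P\|\Delta_\theta\|^2$. As $\|\xi_\theta\|\le2$, the contamination enters only through the bounds
\begin{equation}\label{eq:contam}
\big|\hat D(\theta)-\|P_n\xi_\theta\|\big|\le4\epsilon,\qquad
\big|\hat L(\theta)-P_n\|\xi_\theta\|^2\big|\le4\epsilon,\qquad\forall\theta\in\Theta .
\end{equation}

For the rest of this subsection Assumption \ref{asm:V} holds. We have $\|\xi_\theta(z)\|^2=h_\theta(z,z)$ and
\[
\langle\Delta_\theta(x),\Delta_\theta(x')\rangle=\iint h_\theta\{(x,y),(x',y')\}P^0_{Y|x}(\dd y)P^0_{Y|x'}(\dd y').
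\]
By (F3), the classes $\{\|\xi_\theta\|^2\}$, $\{\langle\Delta_\theta(\cdot),\Delta_\theta(\cdot)\rangle\}$ and $\{\|\Delta_\theta\|^2\}$ therefore have dimension at most $V$.

The function $\phi$ is concave and non-decreasing, and vanishes at zero. It is thus subadditive, and $\phi(\lambda u)\le\lambda\phi(u)$ for $\lambda\ge1$. If $u\le V/n$ then $\phi(u)\le2s_n$, and otherwise $\phi(u)\le\sqrt{3us_n}$. Hence
\begin{equation}\label{eq:phi}
\phi(u)\le bu+2s_n/b,\qquad\forall u\ge0,\ \forall b\in(0,1].
\end{equation}

We use McDiarmid's inequality in the following form. If a function $G$ of the clean sample changes by at most $a/n$ when one observation is changed, then $\P\{G>\E(G)+a\sqrt{t/(2n)}\}\le e^{-t}$.

\begin{lemma}\label{lem:offset}
Let $\mathcal F$ have dimension at most $V$, with $|f|\le4$ and $Pf^2\le16Pf$ for all $f\in\mathcal F$. For $b\in(0,1]$ let $W=\sup_{f}(|P_nf-Pf|-bPf)_+$. Then $\E(W)\le Cs_n/b$ and $\P\{W>C(s_n+t/n)/b\}\le e^{-t}$.
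\end{lemma}

\begin{proof}
Let $a=b/32$ and $\lambda=an/4$. Fix a sign and put $g_f=\pm f+af^2$. Since $bPf\ge2aPf^2$,
\[
\sup_f\{\pm(P_n-P)f-bPf\}\le U:=\sup_f\{(P_n-P)g_f-a(P_n+P)f^2\}.
\]
Replace $P$ by the empirical law of an independent copy of the sample, using Jensen's inequality, and exchange the two samples at random. By convexity, this gives $\E(e^{\lambda U})\le\E(e^{2\lambda U'})$, where
\[
U'=\sup_f\Big\{\frac1n\sum_i\sigma_ig_f(Z_i^0)-aP_nf^2\Big\}.
\]
Condition on the sample and cover $\mathcal F$ in $L_2(P_n)$ at radius $\delta=V/n$, using at most $e^{ns_n}$ centres. Replacing $f$ by the nearest centre changes the expression in braces by at most $(1+16a)\delta\le2\delta$. For each centre, $|g_f|\le2|f|$ and so
\[
\E_\sigma\exp\Big[2\lambda\Big\{\frac1n\sum_i\sigma_ig_f(Z_i^0)-aP_nf^2\Big\}\Big]\le\exp\{(8\lambda^2/n-2\lambda a)P_nf^2\}=1 .
\]
Thus $\E(e^{\lambda U})\le e^{4\lambda\delta+ns_n}\le e^{2ns_n}$. Combining the two signs and using $ns_n\ge1$, we get $\E(e^{\lambda W})\le1+2e^{2ns_n}\le e^{4ns_n}$. Jensen's and Markov's inequalities give the two claims.
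\end{proof}

\begin{lemma}\label{lem:chaos}
Fix $x_1,\dots,x_n$, and let $S_\theta=n^{-1}\sum_i\sigma_i\Delta_\theta(x_i)$ and $\hat R(\theta)=n^{-1}\sum_i\|\Delta_\theta(x_i)\|^2$. There is a numerical constant $C_1\ge 1$ such that
\[
\E_\sigma\sup_\theta\big[\|S_\theta\|-C_1\phi\{\hat R(\theta)\}\big]\le8/\sqrt n .
\]
\end{lemma}

\begin{proof}
For $u\in(0,4]$ let $H(u)=\sup\{\|S_\theta\|:\hat R(\theta)\le u\}$, with $\sup\emptyset=0$. We first bound $\E\{H(u)\}$. For a symmetric $n\times n$ matrix $A$ put
\[
|A|=\frac1n\Big(\sum_{i,j}A_{ij}^2\Big)^{1/2},\qquad\chi(A)=\frac1n\sum_{i\ne j}\sigma_i\sigma_jA_{ij}.
\]
With $A^\theta_{ij}=\langle\Delta_\theta(x_i),\Delta_\theta(x_j)\rangle$ we have $n\|S_\theta\|^2=\hat R(\theta)+\chi(A^\theta)$. By the Cauchy--Schwarz inequality, $|A^\theta|\le\hat R(\theta)$.

Bonami's inequality for a Rademacher chaos of order two \citep[Chapter 5]{BLM} gives $\|\chi(A)\|_p\le(p-1)\|\chi(A)\|_2\le\sqrt2(p-1)|A|$ for $p\ge2$. The Orlicz norm of $\chi(A)$ associated with $x\mapsto e^x-1$ is therefore at most $C|A|$. As $\chi$ is linear, the chaining inequality for this norm \citep[Corollary 2.2.5]{vdVW} shows that, for any bounded set $\mathcal A$ of symmetric matrices containing zero,
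\[
\E\sup_{A\in\mathcal A}|\chi(A)|\le C\int_0^{\mathrm{diam}(\mathcal A)}\log\{1+M(\delta)\}\,\dd\delta,
\]
where $M(\delta)$ is the $\delta$-packing number of $\mathcal A$ for $|\cdot|$.

Take $\mathcal A=\{A^\theta:\hat R(\theta)\le u\}\cup\{0\}$, whose diameter is at most $2u$. The norm $|\cdot|$ is the $L_2$ norm for the uniform law on the pairs $(x_i,x_j)$, so $\log\{1+M(\delta)\}\le CV\log(8e/\delta)$ for $\delta\le8$. The integral is then at most $CVu\log(4e/u)$. Hence $\E\{H(u)^2\}\le u/n+C\phi(u)^2$, and $\E\{H(u)\}\le C_0\phi(u)$ for a numerical constant $C_0\ge1$.

Next, $H(u)$ is a supremum of linear forms $\sum_i\sigma_ia_i$, where $a_i=\langle f,\Delta_\theta(x_i)\rangle/n$ and $\|f\|\le1$, so that $\sum_ia_i^2\le u/n$. The Efron--Stein inequality \citep[Theorem 3.1]{BLM} bounds the variance of such a supremum by $4u/n$.

Let $u_j=4^{1-j}$ for $j\ge0$. If $u_{j+1}<\hat R(\theta)\le u_j$, then
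\[
\|S_\theta\|\le H(u_j)\le4C_0\phi\{\hat R(\theta)\}+|H(u_j)-\E\{H(u_j)\}|,
\]
and $S_\theta=0$ if $\hat R(\theta)=0$. With $C_1=4C_0$, the expectation in the lemma is thus at most $\sum_{j\ge0}2\sqrt{u_j/n}=8/\sqrt n$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $C_2=4C_1$ and $G=\sup_\theta[\|(P_n-P)\xi_\theta\|-C_2\phi\{R(\theta)\}]$. Then $\E(G)\le C(n^{-1/2}+s_n)$ and $\P\{G>\E(G)+\sqrt{8t/n}\}\le e^{-t}$.
\end{lemma}

\begin{proof}
We have $(P_n-P)\xi_\theta=(P_n-P)\Delta_\theta+P_n\zeta$ and $\E\|P_n\zeta\|\le n^{-1/2}$. Let $S_\theta$ and $\hat R$ be as in Lemma \ref{lem:chaos}, with $x_i=X_i^0$. Since $R$ is deterministic, symmetrization gives
\[
\E(G)\le n^{-1/2}+2\,\E\sup_\theta\big[\|S_\theta\|-2C_1\phi\{R(\theta)\}\big].
\]
Lemma \ref{lem:offset}, applied to $\{\|\Delta_\theta\|^2\}$ with $b=1$, shows that $\hat R(\theta)\le2R(\theta)+W$ for all $\theta$, where $\E(W)\le Cs_n$. By subadditivity and \eqref{eq:phi},
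\[
\phi\{\hat R(\theta)\}\le2\phi\{R(\theta)\}+W+2s_n .
\]
The bound on $\E(G)$ now follows from Lemma \ref{lem:chaos}. The tail bound is McDiarmid's inequality with $a=4$.
\end{proof}

\begin{lemma}\label{lem:score}
Let $b\in(0,1]$ and $\ell_n=P_n\|\zeta\|^2$. With probability at least $1-e^{-t}$,
\[
|\hat L(\theta)-\ell_n-R(\theta)|\le bR(\theta)+4\epsilon+C(s_n+t/n)/b,\qquad\forall\theta\in\Theta .
\]
\end{lemma}

\begin{proof}
Let $f_\theta=\|\xi_\theta\|^2-\|\zeta\|^2=\langle\Delta_\theta,\xi_\theta+\zeta\rangle$. Then $|f_\theta|\le4$, $Pf_\theta=R(\theta)$ and $|f_\theta|\le4\|\Delta_\theta\|$, so $Pf_\theta^2\le16Pf_\theta$. Apply Lemma \ref{lem:offset} and \eqref{eq:contam}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hat}}

\begin{proof}
Fix $\theta$. By \eqref{eq:contam}, $\|P_n\xi_{\hat\theta_n}\|\le\|P_n\xi_\theta\|+8\epsilon+n^{-2}$. Therefore
\[
D(\hat\theta_n)\le D(\theta)+8\epsilon+n^{-2}+G',\qquad
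G'=\sup_\vartheta\|(P_n-P)\xi_\vartheta\|+\|(P_n-P)\xi_\theta\| .
\]
We have $\E\|(P_n-P)\Phi\|\le n^{-1/2}$ and $\E\|(P_n-P)\xi_\theta\|\le2n^{-1/2}$, so $\E(G')\le\Gamma_n+3n^{-1/2}$. McDiarmid's inequality applies to $G'$ with $a=8$. Letting $D(\theta)$ decrease to its infimum gives the two bounds.

For part 1, Lemma \ref{lem:uniform} gives $\Gamma_n\le C_2\phi(4)+C(n^{-1/2}+s_n)$, and $s_n\le2\sqrt{V/n}$.

Part 2 is the argument of AG. Under \eqref{eq:CME}, $\psi_\theta(x)=(I\otimes\mathcal C_\theta)\{\kX(x,\cdot)\otimes\kX(x,\cdot)\}$, and the operator $I\otimes\mathcal C_\theta$ has norm at most $\mathfrak C$. Hence $\Gamma_n\le\mathfrak C\,\E\|(P_n-P)\{\kX(X,\cdot)\otimes\kX(X,\cdot)\}\|\le\mathfrak C/\sqrt n$.

Part 3 holds because the embedding of a mixture is $\int\psi_\theta\,\pi(\dd\theta)$ and the norm is convex.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
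Take $K=2C_2$ and write $r=r_n(t)$. We may assume that $t\le n$, since otherwise $r\ge1$ and the claims are trivial. By \eqref{eq:contam}, Lemma \ref{lem:uniform} and Lemma \ref{lem:score} with $b=1/2$, there is an event of probability at least $1-2e^{-t}$ on which, for all $\theta$,
\begin{align}
|\hat D(\theta)-D(\theta)|&\le C_2\phi\{R(\theta)\}+Cr,\label{eq:a}\\
R(\theta)/2-Cr\le\hat L(\theta)-\ell_n&\le3R(\theta)/2+Cr.\label{eq:b}
\end{align}
We work on this event and fix $\theta\in\Theta$.

By \eqref{eq:phi}, $C_2\phi(u)\le u/4+Cs_n$ for all $u\ge0$. Thus \eqref{eq:a}, \eqref{eq:b} and the definition of $\bar\theta_n$ give
\begin{align*}
D(\bar\theta_n)+R(\bar\theta_n)/4&\le\hat D(\bar\theta_n)+\hat L(\bar\theta_n)-\ell_n+Cr\\
&\le\hat D(\theta)+\hat L(\theta)-\ell_n+Cr\le D(\theta)+7R(\theta)/4+Cr,
\end{align*}
which proves \eqref{eq:bar}.

Now let $\hat E=\hat L-\inf\hat L$. By \eqref{eq:b}, $-Cr\le\inf\hat L-\ell_n\le3R(\theta)/2+Cr$. Using \eqref{eq:b} again,
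\[
\hat E(\theta)\le3R(\theta)/2+Cr,\qquad R(\check\theta_n)\le2\hat E(\check\theta_n)+3R(\theta)+Cr .
\]
Apply $\phi$ to these inequalities, noting that $\phi(Cr)\le Cr+2s_n$ by \eqref{eq:phi} and that $s_n\le r$. We get
\[
\phi\{\hat E(\theta)\}\le\tfrac32\phi\{R(\theta)\}+Cr,\qquad
\phi\{R(\check\theta_n)\}\le2\phi\{\hat E(\check\theta_n)\}+3\phi\{R(\theta)\}+Cr .
\]
Together with \eqref{eq:a} and the definition of $\check\theta_n$, this yields
\begin{align*}
D(\check\theta_n)&\le\hat D(\check\theta_n)+K\phi\{\hat E(\check\theta_n)\}+3C_2\phi\{R(\theta)\}+Cr\\
&\le\hat D(\theta)+K\phi\{\hat E(\theta)\}+3C_2\phi\{R(\theta)\}+Cr\\
&\le D(\theta)+7C_2\phi\{R(\theta)\}+Cr,
\end{align*}
which proves \eqref{eq:check}. The estimators do not depend on $t$, so the bounds in expectation follow by integrating the tails.
\end{proof}

\section{Proof of Corollary \ref{cor:param} and Proposition \ref{prop:tilde}}

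\begin{proof}[Proof of Corollary \ref{cor:param}]
For each estimator $T$, Theorem \ref{thm:hat} or Theorem \ref{thm:main} gives $D(T)-D(\theta_0)\le B$ with the stated probability. If $B<\alpha$, this forces $\mu\|T-\theta_0\|^p\le B$. For the last claim, take $t=2\log n$ and use the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tilde}]
By Lemma \ref{lem:score} with $b/3$ in place of $b$, with probability at least $1-e^{-t}$ and for all $\theta$,
\[
(1-b/3)R(\tilde\theta_n)\le(1+b/3)R(\theta)+8\epsilon+n^{-2}+C(s_n+t/n)/b .
\]
It remains to note that $(1+b/3)/(1-b/3)\le1+b$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

\subsection{Preliminary results}

In the last two appendices $\setY=\{0,1\}$, $k=\kX\otimes\kY$ and $\kX(x,x)=1$. Let $q_\theta(x)$ and $q^0(x)$ be the probabilities that $Y=1$ given $X=x$, under the model and under $P^0$. Then
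\begin{equation}\label{eq:binary}
D(\theta)=\kappa\big\|\E\{(q_\theta-q^0)(X)\,\kX(X,\cdot)\}\big\|,\qquad R(\theta)=\kappa^2\,\E\{(q_\theta-q^0)^2(X)\}.
\end{equation}

\begin{lemma}\label{lem:two}
Let $\gamma=\max(\epsilon,n^{-1/2})/8$. If there are $x$ and $\theta_\pm$ such that $q_{\theta_\pm}(x)=1/2\pm\gamma$, then $\mathcal E_n(\epsilon,0)\ge\kappa\gamma/2$.
\end{lemma}

\begin{proof}
Let $X=x$ almost surely and $P^0=P_{\theta_\pm}$. By \eqref{eq:binary}, the losses of any $\theta$ under these two laws sum to at least $2\kappa\gamma$. By Le Cam's argument, it suffices to make the laws of the two observed samples lie within total variation distance $1/2$.

If $\gamma=n^{-1/2}/8$, the Kullback--Leibler divergence between the two clean samples is at most $32n\gamma^2=1/2$, and Pinsker's inequality applies. If $\gamma=\epsilon/8$, couple the two clean samples so that the number of disagreements is binomial with parameters $n$ and $2\gamma$. Under $\theta_+$, the adversary replaces the sample by the coupled one whenever this number is at most $\epsilon n$. By Markov's inequality, this happens with probability at least $3/4$.
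\end{proof}

Now take integers $m\ge1$ and $J\ge2$, and numbers $a>0$ and $\delta\in(0,1]$, such that
\begin{equation}\label{eq:constraints}
a\le1/(2J),\qquad 4na\delta^2\le m\log J .
\end{equation}
Let $x_0$ and $x_{ij}$, for $i\le m$ and $j\le J$, be distinct points. For $\tau\in\{1,\dots,J\}^m$, let $P_X^\tau$ give mass $(a/m)(1-\delta\ind\{j=\tau_i\})$ to $x_{ij}$ and the remaining mass to $x_0$.

\begin{lemma}\label{lem:blocks}
Suppose that the data are i.i.d., with $X\sim P_X^\tau$ and a law of $Y$ given $X$ that does not depend on $\tau$. Let $\hat q_{ij}\ge0$ be possibly randomized statistics such that $\sum_j\hat q_{ij}=1$ for each $i$. Then
\[
\max_\tau\E_\tau\Big\{\sum_{i,j}P_X^\tau(x_{ij})\hat q_{ij}\Big\}\ge a(1-\delta)+a\delta/7 .
\]
\end{lemma}

\begin{proof}
Put $w=a/m$. The sum equals $w\sum_i(1-\delta\hat q_{i\tau_i})$. It is therefore enough to show that, for each $i$ and each value of the other coordinates of $\tau$, the average of $\E_\tau(\hat q_{i\tau_i})$ over $\tau_i$ is at most $6/7$.

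Let $Q_j$ be the law of one observation when $\tau_i=j$. Let $Q_0$ be the same law, except that all the points of block $i$ have mass $w$ and the mass of $x_0$ is adjusted accordingly. That mass is at least $1/2$, so $\chi^2(Q_j,Q_0)\le w\delta^2+2w^2\delta^2\le2w\delta^2$. By \eqref{eq:constraints}, the likelihood ratio $\Lambda_j$ of $Q_j^{\otimes n}$ to $Q_0^{\otimes n}$ satisfies $\E_0(\Lambda_j^2)\le e^{2nw\delta^2}\le J^{1/2}$. Hence
\[
\frac1J\sum_j\E_j(\hat q_{ij})\le\frac1J\E_0\big(\max_j\Lambda_j\big)\le\frac1J\Big\{\sum_j\E_0(\Lambda_j^2)\Big\}^{1/2}\le J^{-1/4}\le\frac67 .\qedhere
\]
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of part 1]
The upper bound follows from Theorem \ref{thm:main}. For the lower bound, note that $\mathcal E_n^V$ is non-decreasing in $\epsilon$ and in $u$, so we can treat the terms separately. Take $\kX=1$ and $\kY(y,y')=\ind\{y=y'\}$, so that $\kappa=\sqrt2$. A model with two elements has dimension at most one, and Lemma \ref{lem:two} gives $\mathcal E^V_n(\epsilon,0)\ge c(\epsilon+n^{-1/2})$.

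Next let $\Theta=\{1,\dots,J\}^m$, with $q_\theta(x_{ij})=\ind\{j=\theta_i\}$ and $q_\theta(x_0)=0$. The sets $\{q_\theta=1\}$ have $m$ elements, and so VC dimension at most $m$. Since $h_\theta(z,z')=2\{q_\theta(x)-y\}\{q_\theta(x')-y'\}$, fact (F1) shows that the class $\{h_\theta\}$ has dimension at most $C_3m$, for a numerical constant $C_3\ge1$. If $V<C_3$ then $\phi(u)+s_n\le Cn^{-1/2}$ and there is nothing more to prove. Otherwise take $m=\lfloor V/C_3\rfloor$.

Let $X\sim P_X^\tau$ and $Y=0$. By \eqref{eq:binary},
\[
D(\theta)=\sqrt2\sum_{i,j}P_X^\tau(x_{ij})q_\theta(x_{ij}),\qquad D(\tau)=\sqrt2\,a(1-\delta),\qquad R(\tau)=2a(1-\delta).
\]
Lemma \ref{lem:blocks} thus gives $\mathcal E_n^V(0,u)\ge a\delta/7$ whenever \eqref{eq:constraints} holds and $2a(1-\delta)\le u$. We make two choices.

First take $\delta=1$, $J=\lceil\sqrt{n/m}\rceil+1$ and $a=\min\{1/(2J),m\log(J)/(4n)\}$. Both terms in the minimum are at least $c(m/n)\log(en/m)$, so $\mathcal E_n^V(0,0)\ge cs_n$.

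Second, for $u>0$, take $a=u/16$, $J=\lfloor8/u\rfloor$ and $\delta^2=\min\{1,m\log(J)/(4na)\}$. Since $J\ge\max(2,4/u)$, we have $\log J\ge c\log(4e/u)$, and so $\mathcal E_n^V(0,u)\ge c\min\{u,\phi(u)\}$. If $\phi(u)>u$, then \eqref{eq:phi} with $b=1/2$ gives $\phi(u)\le8s_n$. In all cases, therefore, $\phi(u)\le\min\{u,\phi(u)\}+8s_n$, which completes the proof.
\end{proof}

\begin{proof}[Proof of part 2]
Let $e_1,\dots,e_d$ be the canonical basis. The terms $\epsilon$ and $n^{-1/2}$ follow from Lemma \ref{lem:two} with $x=e_1$.

For the other terms take $J=2$, $x_0=0$, $x_{i1}=\lambda e_i$ and $x_{i2}=-\lambda e_i$, where $\lambda>0$. Every $\theta$ satisfies $q_\theta(x_{i1})+q_\theta(x_{i2})=1$ and $q_\theta(x_0)=1/2$. Let $X\sim P_X^\tau$, $q^0(x_0)=1/2$ and $q^0(x_{ij})=\eta$, where $\eta\in(0,1/2)$.

Choose $\theta^\tau$ such that $q_{\theta^\tau}(x_{i\tau_i})=1-\eta$ for all $i$. Then $q_{\theta^\tau}=q^0$ on the support of $X$, except at the points $x_{i\tau_i}$, whose total mass is $a(1-\delta)$. As $\kappa^2\le2$, we obtain $D(\theta^\tau)\le\kappa a(1-\delta)$ and $R(\theta^\tau)\le2a(1-\delta)$. In particular, the model is well-specified when $\delta=1$.

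Let $\iota(\lambda)=\|\kX(\lambda e_1,\cdot)-\kX(0,\cdot)\|$, which tends to zero with $\lambda$. Replacing $\kX(X,\cdot)$ by $\kX(0,\cdot)$ in \eqref{eq:binary} gives
\[
D(\theta)\ge\kappa\Big\{\sum_{i,j}P_X^\tau(x_{ij})q_\theta(x_{ij})-\eta-\iota(\lambda)\Big\},\qquad\forall\theta\in\R^d .
\]
Apply Lemma \ref{lem:blocks} and let $\eta$ and $\lambda$ tend to zero. We obtain $\mathcal E_n(0,u)\ge\kappa a\delta/7$ whenever \eqref{eq:constraints} holds and $2a(1-\delta)\le u$.

The choice $\delta=1$, $a=m\log(2)/(4n)$ gives $c\kappa m/n$. The choice $a=u/16$, $\delta^2=\min\{1,m\log(2)/(4na)\}$ gives $c\kappa\min(u,\sqrt{um/n})$. Finally, $\sqrt{um/n}\le\min(u,\sqrt{um/n})+m/n$.
\end{proof}

\section{Proof of Proposition \ref{prop:subopt}}

\begin{proof}
Let $m=d-1$, $n'=n-1$ and $\gamma=\sqrt{m/n'}/8$, so that $1/n\le\gamma\le1/8$. Put $\varsigma=\{1-\kX(e_d,2e_d)^2\}^{1/2}>0$, and note that
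\begin{equation}\label{eq:indep}
\|A\,\kX(e_d,\cdot)+B\,\kX(2e_d,\cdot)\|\ge\varsigma\max(|A|,|B|),\qquad\forall A,B\in\R .
\end{equation}
Take $n_0>4/(\kappa\varsigma)$, and choose $\lambda>0$ so small that $\iota=\iota(\lambda)\le\varsigma/(8n)$.

Let $P_X^0$ give mass $1/n$ to $2e_d$ and spread the rest uniformly over the $2m$ points $e_d\pm\lambda e_i$, $i\le m$, which we call the cluster. Let $P^0=P_{\theta_0}$, where $\theta_0$ is the multiple of $e_d$ for which $q_{\theta_0}=1/2-\gamma$ on the cluster. Then $q_{\theta_0}(2e_d)\ge9/34>1/4$.

If the last coordinate of $\theta$ satisfies $\theta_d\ge0$, then $q_\theta(e_d+\lambda e_i)+q_\theta(e_d-\lambda e_i)\ge1$ for all $i$. By \eqref{eq:binary} and \eqref{eq:indep},
\[
D(\theta)\ge\kappa\{\varsigma(1-1/n)\gamma-\iota\}\ge\kappa\varsigma\gamma/4 .
\]
It is therefore enough to show that, with probability at least $1/25$, every minimizer of $\hat D$ has $\theta_d\ge0$.

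With probability at least $1/(4e)$, exactly one observation has covariate $2e_d$ and its response is $1$. Condition on this event. Let $n_{i\pm}$ be the number of observations at $e_d\pm\lambda e_i$, let $W_i=n_{i+}-n_{i-}$ and $T=\sum_i|W_i|$, and let $S$ be the sum of the $n'$ responses in the cluster. Then $S$ is binomial with parameters $n'$ and $1/2-\gamma$, and is independent of $T$.

With $\nu=n'/m\ge1$ we have $\E(W_i^2)=\nu$ and $\E(W_i^4)\le4\nu^2$. H\"older's inequality gives $\E|W_i|\ge\sqrt\nu/2$, whence
\[
\E(2S+T-n')\ge\sqrt{mn'}/2-2\gamma n'=\sqrt{mn'}/4 .
\]
Changing one covariate changes $T$ by at most two, so $\mathrm{Var}(T)\le n'$ and $\mathrm{Var}(2S+T)\le2n'$. By Chebyshev's inequality, $\P(2S+T\le n')\le32/m\le1/4$. Also $\P(S=n')\le1/4$. Hence, with unconditional probability at least $1/(8e)>1/25$, we have in addition
\[
\sum_i\min(n_{i+},n_{i-})=(n'-T)/2<S<n' .
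\]

We work on this event and recall that $\hat D(\theta)=\kappa\|n^{-1}\sum_l\{q_\theta(X_l)-Y_l\}\kX(X_l,\cdot)\|$. For $b>0$ and $v\ge0$, choose $\theta$ with $\theta_d=b$ such that, in each pair $e_d\pm\lambda e_i$, the linear predictor is $b-v$ at the more frequently observed point and $b+v$ at the other, ties being broken arbitrarily. The sum of $q_\theta(X_l)$ over the cluster is continuous in $v$. It exceeds $S$ at $v=0$ if $b$ is large, and it tends to $(n'-T)/2<S$ as $v\to\infty$. For some $v$ it thus equals $S$, and then $\hat D(\theta)\le\kappa(\iota+e^{-2b}/n)$. Letting $b\to\infty$ shows that $\inf\hat D\le\kappa\iota$.

On the other hand, if $\theta_d<0$ then $q_\theta(2e_d)<1/2$, and \eqref{eq:indep} gives
\[
\hat D(\theta)\ge\kappa\{\varsigma/(2n)-\iota\}\ge\kappa\iota+\kappa\varsigma/(4n)>\inf\hat D+n^{-2}.
\]
No such $\theta$ is a minimizer, which completes the proof.
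\end{proof}

\end{document}
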